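\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Cutoff in the long-range Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat-bath dynamics of the ferromagnetic Ising model on the torus $(\Z/n\Z)^d$ with couplings of infinite range that decay like any summable power of the distance. At every temperature above the critical one we prove total-variation cutoff at time $\frac d{2\lambda}\log n$, where $\lambda$ is the limit of the spectral gaps. We also show that the mixing time is logarithmic only if the susceptibility is finite. Thus Peres' cutoff conjecture holds for these models. Earlier proofs on lattices rest on a finite speed of propagation, which fails here. We replace it by the stretched-exponential volume growth known from long-range percolation.
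\end{abstract}
\maketitle

\section{Main result}

Fix an even function $J\colon\Z^d\to[0,\infty)$, not identically zero, such that $J(0)=0$ and
\begin{equation}\label{tail}
\sum_{|x|>r}J(x)\le Cr^{d-s},\qquad r\ge1,
\end{equation}
for some $s\in(d,2d)$. Here $|\cdot|$ is the maximum norm. Every power law $J(x)=|x|^{-\alpha}$ with $\alpha>d$ is of this kind. On the torus $\T_n:=(\Z/n\Z)^d$, which has $N:=n^d$ sites, let $J_n(x)$ be the sum of $J(z)$ over all $z\equiv x$. The Ising measure at inverse temperature $\beta>0$ is
\begin{equation}
\pi_n(\sigma)\propto\exp\Bigl\{\beta\sum_{\{x,y\}\colon x\ne y}J_n(x-y)\sigma_x\sigma_y\Bigr\},\qquad\sigma\in\{-1,1\}^{\T_n}.
\end{equation}
In the heat-bath dynamics each spin is resampled at rate one from its conditional law given the others. We write $P_t$ for the semigroup, $\lambda_n$ for its spectral gap, and
\[
\tmix(\epsilon):=\inf\bigl\{t\colon\max_\sigma\|P_t(\sigma,\cdot)-\pi_n\|_{\rm TV}\le\epsilon\bigr\}.
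\]
The dynamics has \emph{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ as $n\to\infty$ for all $\epsilon\in(0,1)$.

For finite $\Lambda\subset\Z^d$ let $\pi_\Lambda$ be the Ising measure with couplings $J$ and free boundary condition. The susceptibility is
\[
\chi(\beta):=\sup_{\Lambda\ni0}\,\sum_{y\in\Lambda}\pi_\Lambda(\sigma_0\sigma_y).
\]
It is finite for all $\beta<\beta_c$, where $\beta_c$ marks the onset of spontaneous magnetization \cite{ABF}.

Peres conjectured that the Ising dynamics on transitive graphs has cutoff whenever its mixing time is logarithmic in the volume \cite[Conjecture~1]{LLP}. Lubetzky and Sly \cite{LS16} proved cutoff for the nearest-neighbor model on $\T_n$ at all $\beta<\beta_c$. Our main result settles the question for couplings of infinite range. It involves the exponent
\begin{equation}
\Delta:=\frac1{\log_2(2d/s)}\in(1,\infty)
\end{equation}
that governs graph distances in long-range percolation \cite{B04,B11}.

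\begin{theorem}\label{main}
Assume \eqref{tail}.
\begin{enumerate}
\item[(1)] Let $\chi(\beta)<\infty$; in particular, $\beta$ may be any number below $\beta_c$. Then $\lambda:=\lim_{n\to\infty}\lambda_n$ exists and is positive. For all $\epsilon\in(0,1)$ and all $a\in(\frac{2\Delta+1}{3\Delta},1)$,
\begin{equation}\label{cutoff}
\tmix(\epsilon)=\frac d{2\lambda_n}\log n+O\bigl((\log n)^a\bigr).
\end{equation}
Hence the dynamics has cutoff at $\frac d{2\lambda}\log n$.
\item[(2)] If $\chi(\beta)=\infty$, then $\tmix(1/4)/\log n\to\infty$.
\end{enumerate}
\end{theorem}

This does not follow by truncating the interaction. The proofs for finite range divide the torus into blocks that are unlikely to communicate over the relevant period of time. When $J(x)=|x|^{-s}$ with $s<2d$, however, the total coupling between two blocks of side $r$ at distance $r$ is of order $r^{2d-s}$. Larger blocks are therefore only coupled more strongly.

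The way out is suggested by Biskup's work \cite{B11} on the diameter of long-range percolation. Although long edges are present on all scales, a ball of radius $t$ in the graph metric has only $\exp\{t^{1/\Delta+o(1)}\}$ vertices. We prove the same upper bound for the set of sites that can influence a given spin in time $t$. This set has no useful diameter, but its \emph{volume} is negligible next to any exponential in $t$, and that turns out to be enough.

The same bound identifies the rate at which the dynamics forgets its initial state. Let $m_n(t)$ be the expected spin at the origin at time $t$ when the dynamics starts from all plus, and let $m(t)$ be its counterpart on $\Z^d$.

\begin{theorem}\label{magn}
Assume \eqref{tail} and $\chi(\beta)<\infty$, and let $\theta\in(1/\Delta,1)$. There is $C<\infty$ such that, for all large $n$ and all $t\ge1$,
\begin{equation}\label{twosided}
e^{-\lambda_nt-Ct^\theta}\le m_n(t)\le e^{-\lambda_nt+C\sqrt t}.
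\end{equation}
The gaps converge to some $\lambda\in(0,1]$, and \eqref{twosided} holds also for $m(t)$ with $\lambda$ in place of $\lambda_n$.
\end{theorem}

We treat only zero external field and heat-bath rates. The window in \eqref{cutoff} is presumably not optimal. It is of order one for the nearest-neighbor model \cite{LS16}, and we do not prove that here.

Sect.~\ref{sec2} reviews earlier work. Sect.~\ref{sec3} contains the growth bound and the proof of Theorem~\ref{magn}, and Sect.~\ref{sec4} the proof of Theorem~\ref{main}. Three propositions used along the way are proved in Sect.~\ref{sec5}.

\section{Related work}\label{sec2}

Cutoff for the Ising model was first established on the complete graph by Levin, Luczak and Peres \cite{LLP}. Lubetzky and Sly then treated lattices under strong spatial mixing \cite{LS13}, graphs of subexponential growth under a log-Sobolev condition \cite{LS14}, the torus at all $\beta<\beta_c$ \cite{LS16}, and graphs of bounded degree at small $\beta$ \cite{LS17}. Yang and Sly \cite{YS} recently obtained cutoff for the Potts model on the torus at sufficiently high temperature. The interactions in these lattice results have finite range.

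A different route, through non-negative curvature, is due to Pedrotti and Salez \cite{PS}. For the Ising model their curvature hypothesis is verified only at high temperature. We know of no earlier result that gives cutoff up to $\beta_c$ for a summable interaction of infinite range.

For such interactions, Galves, L\"ocherbach and Orlandi \cite{GLO} developed perfect simulation at very high temperature, and Faipeur \cite{Fa} recently obtained polynomial tails for the coding radius. As in \cite{GLO}, we let each update consult a random finite set of spins. Close to $\beta_c$ our one substantial input is the log-Sobolev inequality of Bauerschmidt and Dagallier \cite{BD}, which builds on a correlation inequality of Ding, Song and Sun \cite{DSS}.

For finite range it is classical that a log-Sobolev inequality yields uniform ergodicity \cite{SZ}, that sufficiently fast decay of the magnetization improves itself \cite{AH}, and that its rate is the gap \cite{Ho}. Theorem~\ref{magn} extends these facts to our setting.

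The exponent $\Delta$ originates in \cite{B04}. Our Theorem~\ref{growth} adapts the volume bound in \cite[Sect.~3]{B11}, which rests on a recursion of Trapman \cite{Tr}. Chatterjee and Dey \cite{CD} found the same growth in long-range first-passage percolation.

From Lubetzky and Sly we take update supports, the lower bound by the magnetization, the coloring of clusters by red, green and blue, and the idea of regenerating a cluster where it is narrow. The second-moment bound that goes with the coloring is due to Miller and Peres \cite{MP}. What is added here is a control of histories that requires no isolated blocks, and an interpolation of the initial condition that lets each cluster regenerate at its own level.

\section{Cone growth}\label{sec3}

We begin with a graphical construction. Each site carries a rate-one Poisson process of \emph{updates}, and each update has an independent mark. The mark is an i.i.d.\ sequence of pairs $(\omega_i,\Pi_i)$, where $\omega_i$ is a fair sign and $\Pi_i$ an independent Poisson point process on $\Z^d$ with intensity $2\beta J$. An update at $x$ sets the spin to $\omega_i$ for the least $i$ such that
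\[
\sigma_{x+\xi}=\omega_i\quad\text{for all }\xi\in\Pi_i.
\]
On the torus, points $\xi\equiv0$ are left out of this test. For the dynamics in a finite $\Lambda\subset\Z^d$, so are the points with $x+\xi\notin\Lambda$.

A given round proposes and accepts the sign $\omega$ with probability
\[
\tfrac12\exp\Bigl\{-2\beta\sum_\xi J(\xi)1_{\{\sigma_{x+\xi}\ne\omega\}}\Bigr\}.
\]
The ratio of these two numbers is that of the heat-bath rule, so we have constructed the right dynamics. Raising spins helps plus proposals and hinders minus proposals, so the outcome is non-decreasing in $\sigma$.

The search ends no later than the first round with $\Pi_i=\emptyset$. We call the points of the earlier rounds the \emph{offsets} of the update, and draw an \emph{arrow} from $x$ to $x+\xi$ for each offset $\xi$. The number $\nu$ of offsets has a finite exponential moment; put $\mu:=\E\nu$. Given the signs and the sizes of the $\Pi_i$, the offsets are i.i.d.\ with law proportional to $J$. With probability $q:=\exp\{-2\beta\sum_\xi J(\xi)\}$ we have $\Pi_1=\emptyset$. The update is then \emph{oblivious}, and the new spin is the fair sign $\omega_1$.

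We fix a terminal time and measure \emph{depth} backward from it. The \emph{cone} $K(x,t)$ consists of $x$ and all sites reached from $x$ along arrows whose depths increase and lie in $[0,t]$. Set
\[
V(t):=\E|K(0,t)|,\qquad K^*(x,t):=\{y\colon x\in K(y,t)\}.
\]
The expected number of such paths with $k$ arrows is $(\mu t)^k/k!$, and so $V(t)\le e^{\mu t}$. The next theorem removes this exponential growth. Here and below, constants do not depend on $n$.

\begin{theorem}\label{growth}
Let $\beta>0$ and $\theta\in(1/\Delta,1)$. There is $c<\infty$ such that, on $\Z^d$ and on every $\T_n$,
\begin{equation}\label{Vbd}
V(t)\le e^{ct^\theta},\qquad t\ge0.
\end{equation}
Moreover, if $Z$ is either $|K(x,t)|$ or $|K^*(x,t)|$, then
\begin{equation}\label{Ztail}
\PP\bigl(Z>u\,e^{ct^\theta}\bigr)\le2e^{-u},\qquad t\ge1,\ u\ge0.
\end{equation}
\end{theorem}

As in \cite{Tr,B11}, the point is to cut a path at a long edge. Let $\Lambda_r:=[-r,r]^d\cap\Z^d$, identified with its image when we work on the torus.

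\begin{lemma}\label{cut}
For real $\ell\ge1$ and integer $h\ge\max\{1,e^2\mu t\}$,
\[
\E\bigl|K(0,t)\setminus\Lambda_{h\ell}\bigr|\le e^{-h}+C\ell^{d-s}\int_0^tV(u)V(t-u)\,du.
\]
\end{lemma}

\begin{proof}
A path that leaves $\Lambda_{h\ell}$ has more than $h$ arrows or uses an offset longer than $\ell$. The expected number of paths of the first kind is at most $\sum_{k>h}(e\mu t/k)^k\le e^{-h}$.

For the second kind, let the long arrow occur at depth $u$. Its tail lies in the cone of the origin up to depth $u$. The endpoint of the path lies in the cone grown from its head between depths $u$ and $t$. These cones use disjoint time intervals, and by \eqref{tail} each site emits long arrows at rate at most $C\ell^{d-s}$. Integrating over $u$ gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $t\ge1$ and $W:=\sup_{u\le t}V(u)V(t-u)$. Lemma~\ref{cut} with $\ell:=W^{1/s}$ and $h$ of order $t$ gives
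\begin{equation}\label{rec}
V(t)\le Ct^d\,W^{d/s}.
\end{equation}
The number $c_T:=\sup_{0<t\le T}t^{-\theta}\log V(t)$ is finite because $V(t)\le e^{\mu t}$. By concavity, $\log W\le c_T2^{1-\theta}t^\theta$ for $t\le T$. Hence \eqref{rec} yields
\[
c_T\le\max\{\mu,\,C'+\kappa c_T\},\qquad\kappa:=2^{1-\theta}d/s,
\]
with $C'$ independent of $T$. The condition $\theta>1/\Delta$ says precisely that $\kappa<1$. So $c_T$ is bounded in $T$, which is \eqref{Vbd}.

For \eqref{Ztail}, let $Z:=|K(x,t)|$ and $V:=V(t)$. Let $X_u$ be the conditional expectation of $Z/V$ given the updates up to depth $u$. This is a martingale with $X_0=1$. It jumps only at updates in the current cone, which arrive at rate $|K(x,u)|\le VX_u$. The cone of a union is the union of the cones, so an update with $\nu$ offsets produces a jump of size between $0$ and $\nu$.

Pick $\gamma_0\le1/2$ with $C_0:=\E(\nu^2e^{\gamma_0\nu})<\infty$ and put $\gamma_u:=\gamma_0/(1+C_0\gamma_0Vu)$. The drift of $e^{\gamma_uX_u}$ is at most
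\[
e^{\gamma_uX_u}\bigl(\gamma_u'+C_0V\gamma_u^2\bigr)X_u=0.
\]
Thus $\E e^{\gamma_tZ/V}\le e^{\gamma_0}\le2$. Since $V/\gamma_t\le CtV^2$, we get \eqref{Ztail} after enlarging $c$.

The set $K^*(x,t)$ is grown from depth $t$ up to depth $0$, by adding the site of any update that has an arrow into the current set. This growth also respects unions. It adds one site at a time, at rate at most $\mu$ times the current size. By translation invariance its mean size after time $u$ is $V(u)$. So the same argument applies.
\end{proof}

Given the updates, the spin at $x$ at depth $0$ is a non-decreasing function $f_{x,t}$ of the configuration at depth $t$. Its \emph{support} $D(x,t)\subset K(x,t)$ is the set of sites on which $f_{x,t}$ actually depends. A monotone function is non-constant if and only if it separates all plus from all minus. By spin-flip symmetry we thus have, on the torus,
\begin{equation}\label{survive}
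m_n(t)=\PP\bigl(D(0,t)\ne\emptyset\bigr),
\end{equation}
and likewise on $\Z^d$ and in $\Lambda$. In particular, $m_n$ is non-increasing and $m_n(t)\ge e^{-t}$.

\begin{lemma}\label{gap}
For all $\beta>0$, $\theta\in(1/\Delta,1)$ and $t\ge1$ we have, on $\T_n$,
\[
e^{-\lambda_nt}\le\E|D(0,t)|\le e^{Ct^\theta}m_n(t).
\]
\end{lemma}

\begin{proof}
Let $\sigma^x$ be $\sigma$ flipped at $x$, and put $[g]:=\sum_x\max_\sigma|g(\sigma^x)-g(\sigma)|$. Flipping the initial spin at $x$ changes the final spin at $y$ only if $x\in D(y,t)$. Hence $[P_tg]\le\E|D(0,t)|\,[g]$. Applying this to an eigenfunction gives the left inequality.

Next let $R:=C_1te^{ct^\theta}$ and $Z:=|K(0,t)|$. By \eqref{Ztail}, $\E(Z;Z>R)\le e^{-t}\le m_n(t)$ if $C_1$ is large. So $\E|D(0,t)|\le(R+1)m_n(t)$.
\end{proof}

We now work on the torus and organize the supports in layers. Let the terminal time be $T=M\tau$, where $\tau>0$ and $M$ is an integer. \emph{Level} $j$ is depth $j\tau$, and \emph{layer} $j$ is the interval between levels $j$ and $j+1$. A \emph{cell} is a pair (site, layer). Let $K_j(x)$ and $D_j(x)$ be the cone and the support of $x$ across layer $j$, and extend both to sets by taking unions. For $A\subset\T_n$ define
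\begin{gather*}
S_{j,j}(A):=A,\qquad S_{j,i+1}(A):=D_i\bigl(S_{j,i}(A)\bigr),\\
F_j(A):=\bigcup_{i=j}^{M-1}K_i\bigl(S_{j,i}(A)\bigr)\times\{i\}.
\end{gather*}
We call $F_j(A)$ the \emph{footprint} of $A$. Together with the updates in its cells it forms the \emph{history} of $A$.

The history determines the spins on $A$ at level $j$ as functions of the initial spins on $S_{j,M}(A)$. Also, for each set $F$ of cells, the event $\{F_j(A)=F\}$ depends only on the updates in $F$. We refer to this as the \emph{stopping property}. Write $\MM:=\sum_x\sigma_x$.

\begin{lemma}\label{var}
For any $\tau$ and any initial configuration, the variance of $\MM$ at time $M\tau$ is at most $2N\bigl(\E|F_0(\{0\})|\bigr)^2$.
\end{lemma}

\begin{proof}
Let $X_x$ be the final spin at $x$, let $F(x):=F_0(\{x\})$, and let primes denote an independent copy. By the stopping property,
\[
\E\bigl(X_xX_y;\,F(x)\cap F(y)=\emptyset\bigr)=\E\bigl(X_xX'_y;\,F(x)\cap F'(y)=\emptyset\bigr),
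\]
and the two events have equal probability. Hence $|\Cov(X_x,X_y)|\le2\PP(F(x)\cap F'(y)\ne\emptyset)$. Sum over $y$ and over the common cell, and use translation invariance.
\end{proof}

The assumption on the temperature enters through the next statement, which is proved in Sect.~\ref{sec5}.

\begin{proposition}\label{laplace}
Let $\chi(\beta)<\infty$. There are $\tau\ge1$, $\delta>0$ and $C<\infty$ such that the following holds for all large $n$. First, $\E|D(0,\tau)|\le1/2$. Second, for all $M$, all $A\subset\T_n$, all $j\ge0$ and every set $B$ of cells in layers $j$ and deeper,
\begin{equation}\label{expmom}
\log\E\exp\bigl\{\delta|F_0(A)\cap B|\bigr\}\le C\min\bigl\{|A|,\,2^{-j}|B|\bigr\}.
\end{equation}
\end{proposition}

Whenever $\chi(\beta)<\infty$ we use this value of $\tau$. Then $\E|F_0(\{0\})|$ is bounded, so Lemma~\ref{var} gives
\begin{equation}\label{varbd}
\Var(\MM)\le CN
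\end{equation}
at all times $M\tau$. Letting $M\to\infty$, the same holds under $\pi_n$.

\begin{proof}[Proof of Theorem~\ref{magn}]
The lower bound in \eqref{twosided} is Lemma~\ref{gap}. Independence of the layers gives $\E|D(0,j\tau)|\le2^{-j}$, so that lemma also yields $\lambda_n\ge(\log2)/\tau$. The test function $\sigma_0$ shows that $\lambda_n\le1$.

For the upper bound, let $f$ be a non-decreasing $\{-1,1\}$-valued function whose support $D$ satisfies $1\le|D|\le k$. Let $I$ be the indicator that all spins in $D$ are plus. Then $\MM-2I$ is non-decreasing, so the FKG inequality gives
\[
\Cov_{\pi_n}(f,\MM)\ge2\Cov_{\pi_n}(f,I)=4\,\pi_n(I)\,\pi_n(f=-1)\ge(q/2)^{2k}.
\]
Here we used that each spin takes each value with conditional probability at least $q/2$. For every other non-decreasing $f$ the covariance is non-negative. Averaging over $f=f_{0,u}$ and using translation invariance and \eqref{varbd}, we get
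\[
(q/2)^{2k}\,\PP\bigl(1\le|D(0,u)|\le k\bigr)\le\frac1N\Cov_{\pi_n}(P_u\MM,\MM)\le Ce^{-\lambda_nu}.
\]

Now let $t=M\tau$ be large and put $k:=\lceil\sqrt{t/\delta}\,\rceil$. If $D(0,t)\ne\emptyset$, then $D(0,j\tau)$ is nonempty for $j=M-k,\dots,M-1$. Either one of these $k$ sets has at most $k$ sites, or $|F_0(\{0\})|\ge k^2$. By \eqref{expmom},
\[
m_n(t)\le Ck(2/q)^{2k}e^{-\lambda_n(t-k\tau)}+Ce^{-\delta k^2}.
\]
As $\lambda_n\le1$, this is the upper bound in \eqref{twosided}. Other values of $t$ follow by monotonicity.

Finally, cones on $\Z^d$ are finite, so $m_n(t)\to m(t)$ for each $t$. By \eqref{twosided}, all limit points of $\lambda_n$ lie within $C(t^{\theta-1}+t^{-1/2})$ of $-t^{-1}\log m(t)$. Since $t$ is arbitrary, $\lambda_n$ converges, and \eqref{twosided} passes to the limit.
\end{proof}

\section{Mixing time control}\label{sec4}

Put $L:=\log N=d\log n$. Given $a$ as in Theorem~\ref{main}, we use $\theta:=3a-2$. Then $1/\Delta<\theta<a$. We first dispose of the lower bounds on the mixing time.

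\begin{proof}[Proof of Theorem~\ref{main}(1), lower bound]
Let $T$ be the largest multiple of $\tau$ below $L/(2\lambda_n)-L^a$. By Theorem~\ref{magn}, $\sqrt N\,m_n(T)\to\infty$. Starting from all plus, $\MM$ has mean $Nm_n(T)$ at time $T$, while its mean under $\pi_n$ is zero. By \eqref{varbd} and Chebyshev's inequality, the distance between the two laws tends to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Suppose that $\tmix(1/4)\le t:=C_1L$ along a subsequence. Lemma~\ref{var}, applied to a single layer of thickness $t$, bounds the variance of $\MM$ at time $t$ by $2NV(t)^2$. The laws started from all plus and all minus are within distance $1/2$, and give $\MM$ the means $\pm Nm_n(t)$. Chebyshev's inequality thus forces $m_n(t)\le3V(t)N^{-1/2}$. By Theorem~\ref{growth} and Lemma~\ref{gap},
\[
e^{-\lambda_nt}\le N^{-1/2+o(1)}.
\]
So $\lambda_n$ stays away from zero along the subsequence.

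On the other hand, the test function $\MM$ gives $\lambda_n\le N/\Var_{\pi_n}(\MM)$. By Griffiths' inequality, $\liminf_n\Var_{\pi_n}(\MM)/N\ge\chi(\beta)$. Hence $\chi(\beta)<\infty$.
\end{proof}

It remains to prove the upper bound, and we first describe the plan. At time $L/(2\lambda_n)$ about $\sqrt N$ spins still depend on the initial state. One has to show that they are hidden by the fluctuations of the others. Following \cite{LS16}, we compare a cluster of such spins with the same sites refreshed by oblivious updates. For a cluster of $k$ sites this costs a factor $e^{Ck}$.

At any one level there may be clusters of order $L$ sites, for which this cost is too high. But a cluster that stays wide over many levels has a very large footprint, and such footprints do not occur. We will therefore replace one initial configuration by another in stages, treating each cluster at a level where it is narrow.

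Now to the details. Assume $\chi(\beta)<\infty$ and set
\begin{equation}\label{params}
k:=\lceil L^{2-2a}\rceil,\qquad j_0:=\lceil C_\star L^a\rceil,\qquad j_1:=2j_0.
\end{equation}
Let $T=M\tau$ be the least multiple of $\tau$ above $L/(2\lambda_n)+C_{\star\star}L^a$. The constants $C_\star$ and $C_{\star\star}$ will be chosen large, in this order. Note that $kL^\theta\le2L^a$. For large $n$ we also have $j_1<M$ and $T\le\tau L$. Abbreviate $S_j:=S_{0,j}(\T_n)$.

\begin{definition}[Clusters]
Two sites $x,y$ \emph{overlap} at level $j$ if $F_j(\{x\})$ and $F_j(\{y\})$ share a cell. A set of sites is \emph{linked} if it is connected under this relation. The \emph{$j$-clusters} are the maximal linked subsets of $S_j$.
\end{definition}

Distinct $j$-clusters $A$ have disjoint footprints. Hence, for each $i$ with $j<i\le M$, the sets $S_{j,i}(A)$ partition $S_i$. In particular, each $z\in S_M$ belongs to $S_{j,M}(A)$ for exactly one $j$-cluster $A$, which we denote by $\mathcal C_j(z)$. For $j<i<M$, every $i$-cluster lies in a single $S_{j,i}(A)$. The decomposition of $S_{j,i}(A)$ into $i$-clusters is determined by the history of $A$.

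Fix two configurations $\sigma$ and $\sigma'$. For $j=j_0,\dots,j_1+1$ define
\begin{equation}\label{hybrid}
\zeta^j_z:=\begin{cases}
\sigma'_z,&\text{if $z\in S_M$ and $|\mathcal C_i(z)|\le k$ for some $i\in[j,j_1]$},\\
\sigma_z,&\text{otherwise}.
\end{cases}
\end{equation}
Let $Y^j$ be the final configuration obtained by applying the updates to $\zeta^j$. Note that $\zeta^j$ itself depends on the updates. The upper bound rests on two propositions.

\begin{proposition}\label{narrow}
If $C_\star$ is large enough then, with probability tending to one, every $z\in S_M$ satisfies $|\mathcal C_j(z)|\le k$ for some $j\in[j_0,j_1]$.
\end{proposition}

\begin{proposition}\label{step}
If $C_{\star\star}$ is large enough then, for all large $n$, all $\sigma,\sigma'$ and all $j\in[j_0,j_1]$, the laws of $Y^j$ and $Y^{j+1}$ are within total variation distance $e^{-L^a}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}(1), upper bound]
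We have $\zeta^{j_1+1}=\sigma$, so $Y^{j_1+1}$ has law $P_T(\sigma,\cdot)$. On the event in Proposition~\ref{narrow}, $\zeta^{j_0}$ agrees with $\sigma'$ on $S_M$. The final configuration depends only on the initial spins on $S_M$, so $Y^{j_0}$ is then the configuration evolved from $\sigma'$. Therefore
\[
\max_{\sigma,\sigma'}\|P_T(\sigma,\cdot)-P_T(\sigma',\cdot)\|_{\rm TV}\le o(1)+(j_0+1)e^{-L^a}.
\]
The right-hand side tends to zero. Averaging $\sigma'$ over $\pi_n$ gives $\tmix(\epsilon)\le T$ for large $n$. The assertions about $\lambda$ are part of Theorem~\ref{magn}.
\end{proof}

\section{Taming the histories}\label{sec5}

We still owe the proofs of Propositions~\ref{laplace}, \ref{narrow} and~\ref{step}. Throughout this section $\chi(\beta)<\infty$.

By \cite[Theorem~1.1]{BD}, there is then a constant $C$ such that, for all finite $\Lambda\subset\Z^d$ and all functions $g$,
\begin{equation}\label{lsi}
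\operatorname{Ent}_{\pi_\Lambda}(g^2)\le C\sum_{x\in\Lambda}\pi_\Lambda\bigl((g(\sigma^x)-g(\sigma))^2\bigr).
\end{equation}
(To meet the normalization there, take the matrix $(2\|J\|_1\mathrm{Id}-J)/(3\|J\|_1)$ and the inverse temperature $3\|J\|_1\beta$.) The growth bound turns \eqref{lsi} into extinction of supports.

\begin{lemma}\label{extinct}
On $\Z^d$ we have $\E|D(0,t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The heat-bath flip rates are at least $q/2$. So \eqref{lsi} makes the relative entropy of the dynamics in $\Lambda$ decay exponentially, at a rate independent of $\Lambda$. From all plus the initial entropy is at most $C|\Lambda|$. By Pinsker's inequality and \eqref{survive}, the support of the origin for the dynamics in $\Lambda$ is nonempty with probability at most $C|\Lambda|^{1/2}e^{-c_0t}$, for some $c_0>0$.

Take $\Lambda:=\Lambda_{h\ell}$ with $\ell:=e^{\eta t}$, $\eta:=c_0/(3d)$ and $h:=\lceil(e^2\mu+1)t\rceil$. On the event $K(0,t)\subset\Lambda$, the supports in $\Lambda$ and in $\Z^d$ coincide. Hence
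\[
\E|D(0,t)|\le C|\Lambda|^{3/2}e^{-c_0t}+\bigl(\E|K(0,t)|^2\bigr)^{1/2}\,\PP\bigl(K(0,t)\not\subset\Lambda\bigr)^{1/2}.
\]
The first term tends to zero by the choice of $\eta$. By Lemma~\ref{cut} and Theorem~\ref{growth}, the last probability is at most $e^{-t}+Cte^{-\eta(s-d)t+2ct^\theta}$, while the second moment is at most $Ce^{2ct^\theta}$. As $\theta<1$, the second term tends to zero as well.
\end{proof}

Fix $\tau\ge1$ such that $\E|D(0,\tau)|\le1/4$ on $\Z^d$. The supports of different sites are dependent at all distances. The next lemma shows that their exponential moments nevertheless behave as in a subcritical branching process. For a function $w$ write $w(A):=\sum_{x\in A}w(x)$.

\begin{lemma}\label{onelayer}
There are $\delta_0>0$ and $C_0\in[1,\infty)$ with the following property. For all large $n$ there are non-negative translation-invariant kernels $\mathsf P$ and $\mathsf Q$ on $\T_n$, with row sums at most $1/2$ and $C_0$ respectively, such that
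\[
\log\E\exp\bigl\{w(D_0(A))+v(K_0(A))\bigr\}\le(\mathsf Pw+\mathsf Qv)(A)
\]
for all $A\subset\T_n$ and all $w,v\colon\T_n\to[0,\delta_0]$.
\end{lemma}

\begin{proof}
Fix an integer $r$ and let $n>2r+1$. Grow the cone of $x$ through the layer. Say that $x$ \emph{escapes} at the first update in its cone with an arrow that leads out of $x+\Lambda_r$, positions being computed before reduction modulo $n$.

We define auxiliary multisets $\hat D(x)$ and $\hat K(x)$. If $x$ does not escape, they are $D_0(x)$ and $K_0(x)$. If it does, place a particle at each site of its current cone and at the head of each arrow of the escaping update. From then on, let each particle independently give birth, at rate one, to particles at the offsets of a fresh mark. Both multisets are then the population at depth $\tau$.

The law of $(|\hat D(x)|,|\hat K(x)|)$ does not depend on $n$. Moreover, $|\hat K(x)|$ is stochastically dominated by the size $Z$ of the branching population started from one particle at depth $0$. This $Z$ has a finite exponential moment. Indeed, its generating function solves $g'=g(\E g^\nu-1)$, and solutions that start close to $1$ stay close to $1$ up to time $\tau$.

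The probability of escape vanishes as $r\to\infty$, so we can fix $r$ with $\E|\hat D(x)|\le1/3$. Put $b:=|\Lambda_r|+1$. By dominated convergence we can then fix $\delta_0$ so that $\E e^{3b\delta_0Z}<\infty$ and
\begin{equation}\label{rows}
\E\bigl(|\hat D(x)|e^{2b\delta_0|\hat K(x)|}\bigr)\le\tfrac12.
\end{equation}

Let $\Phi(x):=w(\hat D(x))+v(\hat K(x))$, counted with multiplicity. We claim that
\begin{equation}\label{finner}
\E\exp\bigl\{w(D_0(A))+v(K_0(A))\bigr\}\le\prod_{x\in A}\bigl(\E e^{b\Phi(x)}\bigr)^{1/b}.
\end{equation}
This is a dynamical version of Finner's inequality \cite{Fi}.

To prove it, let $E_u$ be the union of the true cones, at depth $u$, of those $x\in A$ that have escaped by then. We attach factors to the current state as follows.
\begin{itemize}
\item Each $x\in A$ that has not escaped gets the conditional expectation of $e^{b\Phi(x)}$ given the updates met so far by its cone.
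\item Each $y\in E_u$ gets the number $\varphi_u(y)\ge1$, the expectation of $e^{b(w+v)(\mathcal Z)}$. Here $\mathcal Z$ is the population at depth $\tau$ descended from one particle at $y$ at depth $u$.
\end{itemize}
Let $\Psi_u$ be the product of all factors, raised to the power $1/b$. Then $\Psi_0$ is the right-hand side of \eqref{finner}, and $\Psi_\tau$ is at least the exponential on the left.

Consider an update at a site $z$ at depth $u$. In its own auxiliary process, the $i$-th factor would be multiplied by some ratio $\varrho_i$ that depends on $z$ and the mark. (A factor whose site escapes turns into the product of $\varphi_u$ over the new particles.) Each factor is a conditional expectation for its own process. So its logarithmic derivative between updates is $-\sum_z\E(\varrho_i-1)$, the expectation being over the mark.

In the true process, repeated sites are merged. This can only lower the product, because $\varphi_u\ge1$. An update at $z$ affects at most $b$ factors, namely those of the sites $x\in z+\Lambda_r$ that have not escaped, and $\varphi_u(z)$. By the inequality between the geometric and arithmetic means,
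\[
\prod_i\varrho_i^{1/b}-1\le\frac1b\sum_i(\varrho_i-1).
\]
The expected jumps of $\Psi_u$ are thus compensated by its derivative. So $\Psi_u$ is a non-negative local supermartingale, and \eqref{finner} follows.

Finally,
\[
\frac1b\log\E e^{b\Phi(x)}\le\E\bigl(\Phi(x)e^{b\Phi(x)}\bigr)\le\E\bigl(\Phi(x)e^{2b\delta_0|\hat K(x)|}\bigr).
\]
The right-hand side is linear in $w$ and $v$, and we define $\mathsf Pw(x)+\mathsf Qv(x)$ to be this expression. The row sums of $\mathsf P$ are bounded by \eqref{rows}, and those of $\mathsf Q$ by $C_0:=\E(Ze^{2b\delta_0Z})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{laplace}]
The bound $\E|D(0,\tau)|\le1/2$ follows from Lemma~\ref{onelayer}, with $w\equiv\delta_0$ and $v\equiv0$, and Jensen's inequality.

Let $\delta:=\delta_0/(2C_0)$ and $v_i(y):=\delta1_B(y,i)$. Define
\[
w_M:=0,\qquad w_i:=\mathsf Pw_{i+1}+\mathsf Qv_i.
\]
Then $w_i\le2C_0\delta=\delta_0$ for all $i$. The layers are independent, so we may apply Lemma~\ref{onelayer} to them one at a time, starting with the deepest. This bounds the left-hand side of \eqref{expmom} by $w_0(A)$, which is at most $\delta_0|A|$.

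We also have $w_0=\sum_{i\ge j}\mathsf P^i\mathsf Qv_i$. Translation-invariant kernels have equal row and column sums, and so $w_0(\T_n)\le C_0\delta2^{-j}|B|$.
\end{proof}

Next we show that histories do not merge into large clumps. By \eqref{expmom} they are sparse in every box. A large clump must therefore be held together by many very long arrows, and this is unlikely.

\begin{proof}[Proof of Proposition~\ref{narrow}]
Let $H:=F_{j_0}(S_{j_0})$; this is the part of $F_0(\T_n)$ in layers $j_0$ and deeper. Call an update in a layer $j\ge j_0$ \emph{used} if its site already belongs to the growing cone of $S_j$ at the depth of the update. We make $H$ into a graph. Two cells of one layer are joined if an arrow of a used update in that layer connects their sites. Two cells with the same site in consecutive layers are always joined.

For $j\ge j_0$ the footprint of each $j$-cluster is connected in this graph. Suppose $|\mathcal C_j(z)|>k$ for all $j\in[j_0,j_1]$. All the sets $\mathcal C_j(z)\times\{j\}$ lie in the component of the cell $(z,M-1)$, which then has more than $kj_0\ge C_\star L^{2-a}$ cells. So it suffices to show that, with probability tending to one, $H$ contains no tree with $\lceil C_\star L^{2-a}\rceil$ vertices.

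Put $\ell:=\exp\{L^a\}$ and $\rho:=\lceil\ell L^2\rceil$. If $C_\star\ge3d$, the number of cells over a ball of radius $\rho$ is at most $2^{j_0}$ for large $n$. By \eqref{expmom} and a union bound, there is $C_1$, independent of $C_\star$, such that with probability tending to one:
\begin{enumerate}
\item[(i)] at most $C_1L$ cells of $H$ lie over any ball of radius $\rho$;
\item[(ii)] the updates in any one cell have at most $C_1L$ offsets in total.
\end{enumerate}
For (ii) we used that this total has a finite exponential moment.

Partition $\T_n$ into boxes with sides between $\rho/2$ and $\rho$, and choose a site $x_Q$ in each box $Q$. Give $Q$ an i.i.d.\ sequence $(\xi_{Q,i})_{i\ge1}$ with law proportional to $J$. Let the used updates in $Q$, in order of depth, read their offsets from this sequence. Whether an update is used is decided at smaller depths, so the law of the process is unchanged. Under (i) and (ii), only the first $R:=\lceil C_1L\rceil^2$ entries of each sequence are read.

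Call a pair $(Q,i)$ with $i\le R$ a \emph{long slot} if $|\xi_{Q,i}|>\ell$. Its \emph{ends} are $x_Q$ and $x_Q+\xi_{Q,i}$. If an arrow reads this slot, its tail and head are within distance $\rho$ of the respective ends.

Suppose that (i) and (ii) hold and a tree as above exists. Represent each of its edges within a layer by an arrow, and delete the edges whose offsets are longer than $\ell$. Each remaining piece has spatial diameter at most $\ell L^2\le\rho$. By (i) it has at most $C_1L$ cells. So, if $C_\star$ is large, the number of deleted edges is at least
\[
r:=\Bigl\lceil\frac{3L^{1-a}}{s-d}\Bigr\rceil+1.
\]
The deleted edges form a tree on the pieces. Hence there is a sequence of $r$ distinct long slots in which every slot but the first has an end within distance $3\rho$ of an end of an earlier one.

A ball of radius $3\rho$ contains a bounded number of the sites $x_Q$. By \eqref{tail}, the expected number of long slots with an end in a given such ball is therefore at most $CR\ell^{d-s}$. Distinct slots are independent. The expected number of sequences is thus at most
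\[
NR\,\bigl(CrR\,\ell^{d-s}\bigr)^{r-1}\le\exp\{-2L+o(L)\},
\]
which tends to zero.
\end{proof}

The last step is to hide the narrow clusters that remember the initial state.

\begin{proof}[Proof of Proposition~\ref{step}]
Condition on the layers above level $j$, and hence on $S_j$. Both $Y^j$ and $Y^{j+1}$ are then the same function of the spins on $S_j$ at level $j$. Denote these spins by $W^j$ and $W^{j+1}$, respectively. It is enough to compare their laws.

Say that $x$ \emph{survives} if its spin at level $j$ is a non-constant function of the initial configuration. By \eqref{survive} this has probability $m_n(T-j\tau)$. We color a $j$-cluster $A$
\begin{itemize}
\item \emph{red} if $|A|\le k$ and some site of $A$ survives;
\item \emph{blue} if $A=\{x\}$ and the cell $(x,j)$ contains exactly one update, which is oblivious;
\item \emph{green} otherwise.
\end{itemize}
The footprint of a blue cluster is the single cell $(x,j)$. A given cell contains exactly one update, and an oblivious one, with probability $q_0:=q\tau e^{-\tau}$.

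By \eqref{hybrid} and the remarks preceding it, the restrictions of $W^j$ and $W^{j+1}$ to a cluster are functions of the history of that cluster. They agree unless the cluster is red. Indeed, if $|A|>k$ then $\zeta^j=\zeta^{j+1}$ on $S_{j,M}(A)$, and if no site of $A$ survives then the initial spins are irrelevant.

Let $\GG$ consist of the green clusters and their histories, and let $U$ be the rest of $S_j$. Given $\GG$, the two configurations agree off $U$. Given also the red clusters and their histories, the blue spins are independent fair signs.

Let $\mathcal R$ be the union of the red clusters. Given $\GG$, the law of either configuration on $U$ has a density with respect to the uniform measure. This density is the conditional expectation of $2^{|\mathcal R|}$ times the indicator of the values on $\mathcal R$. As observed in \cite{MP}, its second moment is therefore at most $\E(2^{|\mathcal R\cap\mathcal R'|}\,|\,\GG)$, where $\mathcal R'$ is a conditionally independent copy. By the Cauchy--Schwarz and triangle inequalities, the conditional laws of $W^j$ and $W^{j+1}$ are within distance
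\begin{equation}\label{mp}
\bigl(\E(2^{|\mathcal R\cap\mathcal R'|}\,|\,\GG)-1\bigr)^{1/2}.
\end{equation}

To estimate this, define for each nonempty $A\subset\T_n$ with $|A|\le k$
\[
\psi(A):=q_0^{-k}\,\PP(A\text{ is linked and contains a surviving site}).
\]
This involves only the layers below level $j$, and it is translation invariant. We claim that, for distinct $A_1,\dots,A_l$,
\begin{equation}\label{dom}
\PP(A_1,\dots,A_l\text{ are red clusters}\,|\,\GG)\le\prod_{i=1}^l\psi(A_i).
\end{equation}

Indeed, by the stopping property the joint law of the $j$-clusters and their histories has product form. Each part $A$ of a partition of $S_j$ contributes the law of its own history, restricted to the event that $A$ is linked. The only further constraint is that the footprints be disjoint. Take any admissible collection that contains the red clusters $A_1,\dots,A_l$, and replace these by blue singletons. The cells $(x,j)$ with $x\in A_i$ belonged to the footprint of $A_i$, so the new collection is admissible. It has the same green part. The removed histories had total weight at most $\prod_iq_0^k\psi(A_i)$, and the inserted ones have weight at least $q_0^{kl}$. This proves \eqref{dom}.

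Choose a maximal family of intersecting pairs $(A_i,A_i')$, $i=1,\dots,l$, where the $A_i$ are distinct red clusters of the first copy and the $A_i'$ are distinct red clusters of the second. By maximality, each site of $\mathcal R\cap\mathcal R'$ lies in one of these $2l$ clusters. Thus $2^{|\mathcal R\cap\mathcal R'|}\le4^{kl}$. Summing over all families and using \eqref{dom}, we get
\begin{equation}\label{second}
\E(2^{|\mathcal R\cap\mathcal R'|}\,|\,\GG)\le\sum_{l\ge0}\frac1{l!}\Bigl(4^k\sum_{A\cap A'\ne\emptyset}\psi(A)\psi(A')\Bigr)^l\le\exp\{4^kN\bar\psi^2\},
\end{equation}
where $\bar\psi:=\sum_{A\ni0}\psi(A)$.

It remains to bound $\bar\psi$, and here the growth bound enters once more. Let $\mathcal N$ be the number of linked sets of at most $k$ sites that contain the origin. Translating a surviving site to the origin gives
\[
\bar\psi\le kq_0^{-k}\,\E(\mathcal N;\,0\text{ survives}).
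\]
Overlapping sites have intersecting cones between level $j$ and time $0$. So each site overlaps at most $\Gamma$ sites, itself included, where $\Gamma$ is the size of the largest such cone times the size of the largest reverse cone $K^*$. A linked set of at most $k$ sites is the range of a walk of $2k$ steps, pauses allowed. Hence $\mathcal N\le\Gamma^{2k}$, and trivially $\mathcal N\le N^k$.

Since $T\le\tau L$, the bound \eqref{Ztail} with $u:=L^3$ shows that $\Gamma\le e^{CL^\theta}$ outside an event of probability $4Ne^{-L^3}$. Therefore
\[
\bar\psi\le kq_0^{-k}\bigl(e^{2CkL^\theta}m_n(T-j\tau)+4N^{k+1}e^{-L^3}\bigr).
\]
Now $kL^\theta\le2L^a$, $k\le L$ and $j\le j_1=O(L^a)$. By Theorem~\ref{magn} and the choice of $T$, we obtain for large $n$
\[
4^kN\bar\psi^2\le\exp\{(C'-2\lambda_nC_{\star\star})L^a\}+e^{-L^2},
\]
with $C'$ independent of $C_{\star\star}$. The gaps $\lambda_n$ are bounded away from zero, so the right-hand side is at most $e^{-3L^a}$ once $C_{\star\star}$ and $n$ are large. Inserting this into \eqref{second} and \eqref{mp}, and removing the conditioning, proves the claim.
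\end{proof}

\end{document}
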